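\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Que}[Le]{Question}
\newtheorem{Ex}[Le]{Example}
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}

\title{On endpoint $L_1$ estimates for fields with values in a convex cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a constant rank differential operator of order $k<d$ on $\R^d$. We describe the convex cones for which the $L_{d/(d-k)}$ norm of a field $v$ is controlled by its distance to the cone and by $\|\A v\|_{L_1}$. For pointed cones and odd $k$, no cancellation condition is needed. For first order operators, we show that the endpoint compensated integrability estimate holds exactly when the solutions of the homogeneous equation are locally summable to the power $d/(d-1)$, up to a small enlargement of the cone.
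\end{abstract}

\section{Introduction}
In~\cite{Serre}, Serre discovered that a pointwise constraint may replace ellipticity in a limiting Sobolev inequality. His theorem on positive symmetric tensors implies that
\begin{equation}\label{Exact}
\|v\|_{L_p}\lesssim\|\A v\|_{L_1},\qquad v\in C_0^\infty(\R^d,\Co),\quad p=\frac{d}{d-k},
\end{equation}
when $\A$ is the divergence of a matrix field, $k=1$, and $\Co$ is a cone of uniformly positive definite matrices. Here and below, the sign $\lesssim$ hides a constant that does not depend on the functions involved. We study the problem of describing the operators $\A$ of order $k$ and the convex cones $\Co$ that admit such an estimate.

Arroyo-Rabasa, De Philippis, Hirsch, Rindler, and Skorobogatova~\cite{ADHRS} treated the cones that are close to a subspace on which $\A$ is elliptic. They reached all exponents below $p$, and $p$ itself under the assumption that $\A$ is canceling. Guerra, Rai\c{t}\u{a}, and Schrecker~\cite{GRS} found further examples and showed that the gain of summability depends on the cone. Recently, De Philippis, Gennaioli, Pigati, and Rindler~\cite{DGPR} obtained some gain for every first order operator and every pointed closed convex cone that avoids its wave cone. They also considered $m$-dimensional densities of measures, and asked whether their weak type bound holds up to the exponent $m/(m-1)$. Inequality~\eqref{Exact} is a strong type form of the case $m=d$ of that question.

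Together with~\eqref{Exact}, we consider its stable version
\begin{equation}\label{Main}
\|v\|_{L_p}\lesssim\|\dist(v,\Co)\|_{L_p}+\|\A v\|_{L_1},\qquad v\in L_p,\quad \A v\in L_1.
\end{equation}
Such inequalities are well known when $\Co$ is a linear subspace. If $\Co$ is the whole space and $k=1$, then~\eqref{Main} holds if and only if $\A$ is elliptic and canceling, by Van Schaftingen's theorem~\cite{VS}. If $\A=\Div$ and $\Co$ consists of scalar matrices, then~\eqref{Main} is dual to the theorem of Bourgain and Brezis~\cite{BB} on bounded solutions of $\Div Y=f$. See~\cite{GLV} for general subspaces.

We give a necessary and sufficient condition for~\eqref{Main} that covers all closed convex cones and all constant rank operators. We then deduce a criterion for~\eqref{Exact} in the first order case. The results are stated in Section~\ref{s2} and proved in Sections~\ref{s3}--\ref{s6}. Section~\ref{s7} explains what they give for the question from~\cite{DGPR} and what they leave open.

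The summation over scales uses tools from Stolyarov's work on Maz'ya's $\Phi$-inequalities~\cite{St1,St2}: the function $\Psi$ below and the first moment estimate of Lemma~\ref{Moment}. Our function $N$ is a modification of the mixed term of the supersolution in~\cite{St1}. The new point is that it is applied to an arbitrary $L_p$ function, unrelated to the measure.

\section{Definitions and results}\label{s2}
Let $1\le k<d$, let $p=d/(d-k)$, and let $V$ and $W$ be Euclidean spaces. Consider an operator $\A=\sum_{|\gamma|=k}A_\gamma\partial^\gamma$, where the $A_\gamma\colon V\to W$ are linear maps. We assume that the rank of $A(\xi)=\sum A_\gamma\xi^\gamma$ is constant on $\R^d\setminus\{0\}$.

Let $\Co\subset V$ be a closed convex cone. The function $\rho=\dist(\,\cdot\,,\Co)$ is convex, positively $1$-homogeneous, and $1$-Lipschitz. The cone is \emph{pointed} if $\Co\cap(-\Co)=\{0\}$. In this case some linear functional is comparable to the norm on $\Co$, so that
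\begin{equation}\label{Pointed}
\int|X|\lesssim\Big|\int X\Big|\qquad\text{for any summable $\Co$-valued function $X$.}
\end{equation}

We write $B_r$ for the ball of radius $r$ centered at the origin, and set
\[
D_su(x)=2^{-s(d-k)}u(2^{-s}x),\qquad s\in\R.
\]
These dilations preserve both $\|u\|_{L_p}$ and $\|\A u\|_{L_1}$. A $V$-valued Radon measure $u$ is called \emph{homogeneous} if $D_su=u$ for all $s$. It is $\Co$-valued if $\int\psi\,du\in\Co$ for all non-negative test functions $\psi$.

\begin{Def}
The cone $\Co$ is {\bf rigid} if $\|w\|_{L_p}\lesssim\|\rho(w)\|_{L_p}$ for all $w\in L_p(\R^d,V)$ such that $\A w=0$.
\end{Def}
\begin{Def}
The cone $\Co$ is {\bf canceling} if there is no homogeneous $\Co$-valued measure $u$ such that $\A u=a\delta_0$ with $a\in W\setminus\{0\}$.
\end{Def}

\begin{Th}\label{MainTh}
Inequality~\eqref{Main} holds if and only if $\Co$ is rigid and canceling.
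\end{Th}

The second condition cannot be dropped. For the Laplacian in dimension $d\ge3$, the cone $[0,\infty)$ is rigid, but contains the values of the Newton kernel. For pointed cones, this obstruction exists only in even orders.

\begin{Th}\label{OddTh}
Let $k$ be odd and let $\Co$ be pointed. Then~\eqref{Main} holds if and only if $\Co$ is rigid.
\end{Th}

\begin{Ex}\upshape
Let $L\subset V$ be a subspace such that $L\cap\ker A(\xi)=\{0\}$ for all $\xi\ne0$. By Mikhlin's theorem, $\|w\|_{L_p}\le C_0\|\dist(w,L)\|_{L_p}$ whenever $w\in L_p$ and $\A w=0$. Therefore, any cone on which $\dist(X,L)\le|X|/(2C_0)$ is rigid. For odd $k$ and pointed cones of this type, we obtain the limiting exponent without the assumption that $\A$ is canceling, which was made in~\cite{ADHRS}.
\end{Ex}

Any first order operator may be written as $\Div(A_1v,\ldots,A_dv)$. So, in the study of~\eqref{Exact} with $k=1$, the basic case is $V=W\otimes\R^d$ with the row-wise divergence. By an \emph{enlargement} of $\Co$ we mean a pointed closed convex cone whose interior contains $\Co\setminus\{0\}$.

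\begin{Th}\label{DivTh}
Let $\A=\Div$ and $p=d/(d-1)$, and let $\Co\ne\{0\}$ be a pointed closed convex cone in $W\otimes\R^d$. The following assertions are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Inequality~\eqref{Exact} holds for some enlargement of $\Co$.
\item[\textup{(b)}] For some enlargement $\Co'$, any divergence free field in $L_1(B_2,\Co')$ belongs to $L_p(B_1)$.
\item[\textup{(c)}] The cone $\Co$ is rigid.
\item[\textup{(d)}] Inequality~\eqref{Main} holds for $\Co$.
\end{enumerate}
\end{Th}

\begin{Ex}\upshape
Let $d=2$, and let $\Co$ be any pointed closed convex cone whose non-zero elements are invertible $2\times2$ matrices. The determinant keeps its sign on $\Co\setminus\{0\}$, so $|X|^2\le \pm C\det X+C'\rho(X)^2$ for all $X$ by compactness. Since $\int\det w=0$ for divergence free $w\in L_2$, the cone is rigid, and~\eqref{Main} holds.
\end{Ex}

\begin{Ex}\upshape
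Let $\Co$ be the cone of $d\times d$ matrices such that $X\xi\cdot\xi\ge\delta|X||\xi|^2$ for all $\xi$, where $\delta>0$ is small. The operator $F(H)=\min\{X:H\mid X\in\Co,\ |X|=1\}$ is concave and uniformly elliptic. Given $g\in C_0^\infty$, $g\ge0$, solve $F(\nabla^2\varphi)=g$ in $B_R$ with zero boundary values. Escauriaza's interior $W^2_d$ estimate~\cite{Esc} and the Aleksandrov maximum principle give $\|\nabla^2\varphi\|_{L_d(B_{R/2})}\lesssim\|g\|_{L_d}$. A weak limit as $R\to\infty$ is a gradient field $H$ with $F(H)\ge g$ and $\|H\|_{L_d}\lesssim\|g\|_{L_d}$. If $w\in L_p$ is divergence free and $w_0$ is its metric projection onto $\Co$, then
\[
\int|w_0|g\le\int w_0:H=\int(w_0-w):H\lesssim\|\rho(w)\|_{L_p}\|g\|_{L_d}.
\]
Thus $\Co$ is rigid, and~\eqref{Main} is a stable form of Serre's estimate for uniformly positive tensors.
\end{Ex}

\section{Bellman function}\label{s3}
In this section, $\nu$ is a finite non-negative measure on $\R^d$ and $g\in L_p$ is a non-negative function. Put $b=2^d$ and $\theta=\min(1,p-1)$. For non-negative arguments, define
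\[
N(y,z)=y^{p-\theta}\min(y,z)^\theta,\qquad \Psi(z_1,\ldots,z_b)=\Big(\sum_{i=1}^bz_i\Big)^p-\sum_{i=1}^bz_i^p.
\]
The function $N$ is $p$-homogeneous and non-decreasing in each variable.

Let $t=\max z_i$ and $\omega=\sum z_i-t$. Then $\Psi\ge(t+\omega)^p-t^p-\omega^p$. The latter expression increases with $t$, and $t\ge\omega/b$. Hence,
\begin{equation}\label{Psi}
\Psi(z_1,\ldots,z_b)\gtrsim\Big(\sum_i z_i-\max_i z_i\Big)^p.
\end{equation}

\begin{Le}\label{Bellman}
There exist $c,C>0$ such that the function $G(y,z)=N(y,z)+Cz^p-Cy^p$ satisfies the {\bf main inequality}
\begin{equation}\label{MI}
G(y,z)\ge cN(y,z)+\sum_{i=1}^bG(y_i,z_i)
\end{equation}
whenever $y_i,z_i\ge0$, $\ \frac1b\sum y_i=b^{-1/p}y$, and $\sum z_i=z$.
\end{Le}
\begin{proof}
Let $\bar y=b^{-1/p}y$ and $J=\sum y_i^p-y^p$. Then $J\ge0$ by convexity. We need to show that
\[
\sum_i N(y_i,z_i)\le(1-c)N(y,z)+CJ+C\Psi.
\]
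Fix a small $\eps>0$. If $y_i\ge(1+\eps)\bar y$ for some $i$, then $\sum y_i^p\le C_\eps J$ by strict convexity and compactness. This suffices, because $N(y_i,z_i)\le y_i^p$.

Otherwise, $\sum N(y_i,z_i)\le(1+\eps)^pS$, where $S=\sum N(\bar y,z_i)$. If $z\le y$, then
\[
S\le\bar y^{\,p-\theta}\sum_i z_i^\theta\le\bar y^{\,p-\theta}b^{1-\theta}z^\theta=b^{-\theta(1-1/p)}N(y,z).
\]
If $z>y$ and $z_i\le\bar y/2$ for some $i$, then
\[
S\le(b-1+2^{-\theta})\bar y^{\,p}=\frac{b-1+2^{-\theta}}{b}N(y,z).
\]
Both coefficients remain smaller than one after multiplication by $(1+\eps)^p$, provided $\eps$ is small. Finally, if $z_i>\bar y/2$ for all $i$, then $S\le y^p\lesssim\Psi$ by~\eqref{Psi}.
\end{proof}

The side length of a cube $Q$ is denoted by $\ell(Q)$. Recall that there are $3^d$ dyadic grids such that any cube $Q$ lies in a cube of one of these grids whose side does not exceed $6\ell(Q)$. Their elements will be called \emph{shifted cubes}. Sums over $Q$ are taken over the standard dyadic cubes.

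\begin{Cor}\label{Embedding}
Let $t\in(0,2d]$. Suppose that to each cube $Q$ of some family of dyadic cubes there is assigned a ball $B_Q$ of radius $r_Q=t\ell(Q)$ with center in $5Q$. Then
\[
\sum_QN\Big(r_Q^{-k}\int_{B_Q}g,\ \nu(B_Q)\Big)\lesssim\|g\|_{L_p}^p+\|\nu\|^p,
\]
and the constant does not depend on $t$.
\end{Cor}
\begin{proof}
Fix one of the grids. For its cubes, put $y_R=\ell(R)^{-k}\int_Rg$ and $z_R=\nu(R)$. The numbers corresponding to a cube and to its children satisfy the assumptions of Lemma~\ref{Bellman}. Moreover, $y_R^p\le\int_Rg^p$ by H\"older's inequality. So, the sum of $|G(y_R,z_R)|$ over any single generation is $O(\|g\|_{L_p}^p+\|\nu\|^p)$. Summation of~\eqref{MI} gives the same bound for $\sum_RN(y_R,z_R)$ over the whole grid.

Each $B_Q$ lies in a shifted cube $R$ with $2r_Q\le\ell(R)\le12r_Q$. Given $R$, there are at most three possible values of $\ell(Q)$. Also, $5Q$ meets $R$ and $\ell(R)\le24d\,\ell(Q)$. Thus, each $R$ is used a bounded number of times, and the monotonicity and homogeneity of $N$ finish the proof.
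\end{proof}

\begin{Cor}\label{Summation}
If $0\le\alpha_Q\le\nu(3Q)$ for all $Q$, then the function $h=\sum_Q\alpha_Q\ell(Q)^{k-d}\one_Q$ satisfies
\[
\|h\|_{L_p}^p\lesssim\sum_Q\alpha_Q^p+\|\nu\|^p.
\]
\end{Cor}
\begin{proof}
We may assume that the sum is finite. Let $h_Q=\sum_{Q'\supseteq Q}\alpha_{Q'}\ell(Q')^{k-d}$. Adding the terms one by one, starting with the largest cubes, we get
\[
h^p\le p\sum_Q\alpha_Q\ell(Q)^{k-d}h_Q^{p-1}\one_Q.
\]
Put $y_Q=\ell(Q)^{-k}\int_Qh$. Since $\ell(Q)^{d-k}h_Q\le y_Q$ and $(d-k)(p-1)=k$, integration gives $\|h\|_{L_p}^p\le p\sum\alpha_Qy_Q^{p-1}$. Considering the cases $\alpha_Q>\eps y_Q$ and $\alpha_Q\le\eps y_Q$, we see that
\[
\alpha_Qy_Q^{p-1}\le\eps^{1-p}\alpha_Q^p+\eps N\big(y_Q,\eps^{-1}\nu(3Q)\big).
\]
Apply Corollary~\ref{Embedding} to $h$, the measure $\eps^{-1}\nu$, and the balls of radius $2d\,\ell(Q)$ concentric with $Q$. The last terms sum to at most $C\eps(\|h\|_{L_p}^p+\eps^{-p}\|\nu\|^p)$. It remains to choose $\eps$ small.
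\end{proof}

The next lemma says that, at most scales, a measure is close to a point mass. It is essentially contained in~\cite{St2}.

\begin{Le}\label{Moment}
There exist points $c_Q\in\R^d$ such that the numbers
\[
\beta_Q=\frac1{\ell(Q)}\int_{7Q}|x-c_Q|\,d\nu(x)
\]
satisfy $\sum_Q\beta_Q^p\lesssim\|\nu\|^p$.
\end{Le}
\begin{proof}
For a shifted cube $R$, let $R_0=R$ and let $R_{i+1}$ be a child of $R_i$ of the largest measure. These cubes shrink to a point $c(R)$. Put $\omega(R)=\nu(R\setminus R_1)$. By~\eqref{Psi} and telescoping, $\sum_R\omega(R)^p\lesssim\|\nu\|^p$. Next,
\[
\frac1{\ell(R)}\int_R|x-c(R)|\,d\nu(x)\le\sqrt d\sum_{i\ge0}2^{-i}\omega(R_i).
\]
For each $i$, the map $R\mapsto R_i$ is injective on every grid. By Minkowski's inequality, the $p$th powers of the left hand sides sum to $O(\|\nu\|^p)$. Now set $c_Q=c(R)$, where $R\supset7Q$ is a shifted cube with $\ell(R)\le42\ell(Q)$. Each $R$ is used a bounded number of times.
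\end{proof}

\section{Homogeneous solutions and their properties}\label{s4}
Let $K$ be the kernel of the Fourier multiplier $(2\pi i)^{-k}A(\xi)^\dagger$, where the dagger denotes the Moore--Penrose inverse. Since the rank is constant, $K$ is smooth outside the origin and homogeneous of degree $k-d$.

Suppose $f$ is a summable function or a compactly supported distribution, and $f=\A u$ for a tempered distribution $u$. Then $\hat f(\xi)$ lies in the image of $A(\xi)$ for $\xi\ne0$, and therefore $\A(K*f)=f$. If $\Co$ is rigid, we may apply the definition to $v-K*\A v$ and obtain
\begin{equation}\label{Rigid}
\|v\|_{L_p}\lesssim\|\rho(v)\|_{L_p}+\|K*\A v\|_{L_p},\qquad v\in L_p,\quad\A v\in L_1.
\end{equation}

\begin{Le}\label{Regularity}
Let $\Co$ be rigid. Any $\Co$-valued measure $u$ that solves $\A u=0$ on an open set is locally in $L_p$ there.
\end{Le}
\begin{proof}
Mollification preserves the assumptions. So, it suffices to prove that $\|u\|_{L_p(B_1)}\lesssim\|u\|_{L_1(B_2)}$ for a smooth $\Co$-valued solution in a neighborhood of $\bar B_2$.

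Let $1\le r<r+h\le2$. Take $\eta\in C_0^\infty(B_{r+h})$ such that $\eta\ge0$, $\eta=1$ on $B_r$, and $|\nabla^j\eta|\lesssim h^{-j}$ for $j\le k$. By the Leibniz rule,
\begin{equation}\label{Leibniz}
\A(\eta u)=\sum_{|\gamma|<k}\partial^\gamma(b_\gamma u),
\end{equation}
where $b_\gamma$ is a linear combination of the derivatives of $\eta$ of order $j=k-|\gamma|\ge1$. Hence, $e=K*\A(\eta u)$ is the sum of the functions $\partial^\gamma K*(b_\gamma u)$, and $|\partial^\gamma K(x)|\lesssim|x|^{j-d}$. Splitting these kernels at the radius $\tau h$, where $\tau\in(0,1)$, we get
\[
\|e\|_{L_p(B_4)}\lesssim\tau\|u\|_{L_p(B_{r+h})}+(\tau h)^{-d}\|u\|_{L_1(B_2)}.
\]
Outside $B_4$, we move all the derivatives in $\A$ to the kernel and get $|e(x)|\lesssim|x|^{-d}\|u\|_{L_1(B_2)}$. Since $\rho(\eta u)=0$, inequality~\eqref{Rigid} with a small fixed $\tau$ yields
\[
\|u\|_{L_p(B_r)}\le2^{-d-1}\|u\|_{L_p(B_{r+h})}+Ch^{-d}\|u\|_{L_1(B_2)}.
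\]
Iteration along the radii $2-2^{-i}$ completes the proof.
\end{proof}

\begin{Le}\label{Obstruction}
Let $\Co$ be rigid, and let $u\ne0$ be a homogeneous $\Co$-valued measure such that $\A u=a\delta_0$. Then $a\ne0$, and~\eqref{Main} fails.
\end{Le}
\begin{proof}
By homogeneity, $u$ has no atom at the origin. By Lemma~\ref{Regularity}, it is locally in $L_p$ elsewhere. Let $\chi\in C_0^\infty(B_2)$ be radially non-increasing and equal to one on $B_1$. For $s>1$, put
\[
u_s=(1-\chi)u-D_s\big[(1-\chi)u\big]=\big(\chi(2^{-s}\,\cdot\,)-\chi\big)u.
\]
This is a $\Co$-valued $L_p$ function, and $\|u_s\|_{L_p}\to\infty$ as $s\to\infty$.

Let $f=\A((1-\chi)u)=a\delta_0-\A(\chi u)$. This distribution has compact support and total integral $a$, so $K*f(x)=K(x)a+O(|x|^{k-d-1})$ at infinity. By~\eqref{Leibniz}, $f$ is a sum of derivatives of order less than $k$ of compactly supported $L_p$ functions. Thus, $K*f$ is locally in $L_p$.

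If $a=0$, then $e=K*f\in L_p$. The fields $v_s=u_s-e+D_se$ satisfy $\A v_s=0$ and $\|\rho(v_s)\|_{L_p}\le2\|e\|_{L_p}$, while $\|v_s\|_{L_p}\to\infty$. This contradicts rigidity, so $a\ne0$.

Now take $\phi\in C_0^\infty$ with unit integral, and define $v_s$ by the same formula with $e=K*(f-f*\phi)\in L_p$. Then $\|\A v_s\|_{L_1}\le2\|f*\phi\|_{L_1}$, and these fields disprove~\eqref{Main}.
\end{proof}

Our last lemma is a quantitative form of cancellation. It is important that the first term on the right is an average over scales.

\begin{Le}\label{Cancellation}
Let $\Co$ be canceling. For any $\eps>0$ there exists $n\in\mathbb N$ such that
\[
\Big|\int_{B_1}\A u\Big|\le\frac\eps n\sum_{i=0}^{n-1}2^{ik}\int_{B_{2^{-i}}}|u|+4^{nk}\Big(\int_{B_1}\rho(u)+\int_{B_1\setminus B_{2^{-n}}}|\A u|\Big)
\]
whenever $u$ and $\A u$ are summable on $B_1$.
\end{Le}
\begin{proof}
Assume the contrary. Then for every $n$ there is $u_n$ such that $a_n=\int_{B_1}\A u_n$ is a unit vector and the right hand side is less than one. Choose $\kappa\in C_0^\infty(\frac13,\frac23)$ with $\kappa\ge0$ and $\int\kappa=1$, and put
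\[
U_n=\frac1n\int\kappa(s/n)\,D_su_n\,ds\qquad\text{on }B_{2^{n/3}}.
\]
Fix $R\ge1$. Since $\int_{B_R}|D_su_n|=2^{sk}\int_{B_{2^{-s}R}}|u_n|$, for large $n$ we have
\[
\frac1n\int_{n/4}^{3n/4}\|D_su_n\|_{L_1(B_R)}\,ds\le\frac{(2R)^k}{\eps}.
\]
Therefore, the $U_n$ are bounded in $L_1(B_R)$. Since $\kappa$ is Lipschitz, we also have $\|D_tU_n-U_n\|_{L_1(B_R)}=O(1/n)$ for every fixed $t$. By convexity, $\int_{B_R}\rho(U_n)\le2^{nk}4^{-nk}$. So, along a subsequence, $U_n$ converges weakly to a homogeneous $\Co$-valued measure $U$, and $a_n\to a$ with $|a|=1$.

Let $\psi$ be a test function that is constant near the origin. For large $n$ and $s\in[n/3,2n/3]$,
\[
\langle\A D_su_n,\psi\rangle=\int_{B_1}\A u_n(x)\,\psi(2^sx)\,dx=a_n\psi(0)+O(4^{-nk}).
\]
Hence $\langle\A U,\psi\rangle=a\psi(0)$. In particular, $\A U$ is supported at the origin. It is homogeneous of degree $-d$, so it equals $a\delta_0$. This contradicts the assumption that $\Co$ is canceling.
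\end{proof}

\section{Proof of the endpoint inequality}\label{s5}
\begin{proof}[Proof of Theorem~\ref{MainTh}]
Rigidity is a particular case of~\eqref{Main}. Once the cone is rigid, cancellation is necessary by Lemma~\ref{Obstruction}.

We turn to sufficiency. Let $v\in L_p$, $f=\A v\in L_1$, and $d\nu=|f|\,dx$. In view of~\eqref{Rigid}, it is enough to prove that for any $\eps>0$,
\begin{equation}\label{Goal}
\|K*f\|_{L_p}^p\le C\eps^p\|v\|_{L_p}^p+C_\eps\big(\|\rho(v)\|_{L_p}^p+\|\nu\|^p\big),
\end{equation}
where $C$ does not depend on $\eps$.

\paragraph{Reduction to point charges.}
Write $K=\sum_{j\in\mathbb Z}K_j$, where $K_j(x)=2^{j(d-k)}K_0(2^jx)$ and $K_0$ is smooth and supported in $\bar B_1$. For a dyadic cube $Q$ with side $\ell=2^{-j}$, put
\[
\alpha_Q=\ell^{d-k}\sup_Q|K_j*f|=\sup_{x\in Q}\Big|\int_{3Q}K_0\Big(\frac{x-x'}{\ell}\Big)f(x')\,dx'\Big|\lesssim\nu(3Q).
\]
By Corollary~\ref{Summation}, $\|K*f\|_{L_p}^p\lesssim\sum\alpha_Q^p+\|\nu\|^p$.

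Let $c_Q$ and $\beta_Q$ be as in Lemma~\ref{Moment}. If $c_Q\notin5Q$, then $\nu(3Q)\le\beta_Q$, and we set $a_Q=0$. If $c_Q\in5Q$, let $B_Q^i\subset7Q$ be the ball of radius $2^{-i}\ell$ centered at $c_Q$, where $i\ge0$, and set $a_Q=\int_{B_Q^0}f$. Note that
\[
\Big|K_0\Big(\frac{x-x'}\ell\Big)-K_0\Big(\frac{x-c_Q}\ell\Big)\one_{B_Q^0}(x')\Big|\lesssim\frac{|x'-c_Q|}{\ell}.
\]
So, $\alpha_Q\lesssim|a_Q|+\beta_Q$ in both cases, and Lemma~\ref{Moment} gives
\begin{equation}\label{Charges}
\|K*f\|_{L_p}^p\lesssim\sum_Q|a_Q|^p+\|\nu\|^p.
\end{equation}

\paragraph{Estimate of the charges.}
Take $n$ from Lemma~\ref{Cancellation}. The cubes with $|a_Q|\le2^{n+1}4^{nk}\beta_Q$ contribute at most $C_\eps\|\nu\|^p$ to~\eqref{Charges}. Let $\mathcal Q$ be the family of the remaining cubes. For $Q\in\mathcal Q$, put
\[
y_Q^i=\big(2^{-i}\ell(Q)\big)^{-k}\int_{B_Q^i}g,\qquad\text{where } g=\eps|v|+n4^{nk}\rho(v).
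\]
By Chebyshev's inequality,
\[
\nu(B_Q^0\setminus B_Q^n)\le2^n\beta_Q\le\tfrac124^{-nk}|a_Q|.
\]
In particular, $\nu(B_Q^i)\ge|a_Q|/2$ for $i\le n$. Applying Lemma~\ref{Cancellation} to $u(x)=\ell^{d-k}v(c_Q+\ell x)$, we also get
\[
\frac1n\sum_{i=0}^{n-1}y_Q^i\ge\frac{|a_Q|}2.
\]
The indices with $y_Q^i\ge|a_Q|/4$ contribute at least $|a_Q|/4$ to this average. For such indices, $N(y_Q^i,\nu(B_Q^i))\ge y_Q^i(|a_Q|/4)^{p-1}$, because $p-\theta\ge1$. Consequently,
\[
\sum_{Q\in\mathcal Q}|a_Q|^p\le\frac{4^p}n\sum_{i=0}^{n-1}\sum_{Q\in\mathcal Q}N\big(y_Q^i,\nu(B_Q^i)\big)\lesssim\|g\|_{L_p}^p+\|\nu\|^p.
\]
In the last step we used Corollary~\ref{Embedding} with $t=2^{-i}$, so the constant is independent of $n$. Together with~\eqref{Charges}, this proves~\eqref{Goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OddTh}]
We must show that a rigid pointed cone is canceling. Let $u$ be a homogeneous $\Co$-valued measure with $\A u=a\delta_0$, and let $\check u(x)=u(-x)$. Since $k$ is odd, $\A\check u=-a\delta_0$. The measure $u+\check u$ is homogeneous, $\Co$-valued, and annihilated by $\A$. By Lemma~\ref{Obstruction}, it vanishes. Thus $u$ takes values in $\Co\cap(-\Co)=\{0\}$, and $a=0$.
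\end{proof}

\section{Divergence free fields}\label{s6}
Here we prove Theorem~\ref{DivTh}. Assertions (c) and (d) are equivalent by Theorem~\ref{OddTh}.

To derive (a) from (d), take the cone spanned by a small closed neighborhood of a compact convex base of $\Co$. It is an enlargement on which $\rho(X)\le\eps|X|$, with $\eps$ as small as we wish. So, the distance term in~\eqref{Main} is absorbed by the left hand side.

To derive (b) from (a), mollify the field, multiply it by a non-negative function $\chi\in C_0^\infty(B_2)$ equal to one on $B_1$, and apply~\eqref{Exact}.

It remains to show that (b) implies (c). We move a divergence free field into $\Co'$ by mollification with a variable radius, as in M\"uller's truncation theorem~\cite{Muller}. Then we use a level set argument in the manner of Caffarelli and Peral~\cite{CP}. The symbol $\av{h}{B}$ denotes the average of $h$ over a ball $B$, and $M$ is the uncentered maximal operator.

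\paragraph{Reverse H\"older inequality.}
We claim that $\|u\|_{L_p(B_1)}\lesssim\|u\|_{L_1(B_2)}$ for the fields in (b). Otherwise there would be such fields $u_j$ with $\|u_j\|_{L_1(B_2)}\le2^{-j}$ and $\|u_j\|_{L_p(B_1)}\ge j$. By~\eqref{Pointed}, their sum would violate (b).

By translation and scaling, the corresponding inequality holds on all balls. Gehring's lemma~\cite[Chapter V]{Giaquinta} says that the exponent in such an inequality can be increased. Thus, there is $q>p$ such that
\begin{equation}\label{RH}
\av{|u|^q}{B}^{1/q}\lesssim\av{|u|}{4B}
\end{equation}
for all balls $B$ and all locally summable divergence free fields $u\colon\R^d\to\Co'$.

\paragraph{Modification of a field.}
Let $w\in L_p$ be divergence free, let $\lambda>0$, and let $\eta\in(0,\frac15)$ be a small constant. The set
\[
E=\{M(\rho(w))\le\eta^{d+1}\lambda\}
\]
is closed and non-empty. Put $\delta(x)=\eta\dist(x,E)$. For $z\in B_1$, the map $T_z(x)=x+\delta(x)z$ is a bi-Lipschitz homeomorphism of $\R^d$. Define
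\[
w^z=(w\circ T_z)\cof\nabla T_z.
\]
This field is divergence free, since $\int w^z\nabla\psi=\int w\nabla(\psi\circ T_z^{-1})=0$ for any test function $\psi$. Fix a unit vector $X_0\in\Co$ and set
\[
u=\lambda X_0+\frac1{|B_1|}\int_{B_1}w^z\,dz.
\]
Then $\Div u=0$. Since $\delta=0$ and $\nabla\delta=0$ almost everywhere on $E$, we have $u=w+\lambda X_0$ there.

Let us check that $u$ is $\Co'$-valued. Denote by $\av{h}{x}$ the average of $h(x+\delta(x)z)$ over $z\in B_1$. If $x\notin E$, the ball of radius $2\dist(x,E)$ centered at $x$ meets $E$. Using Lebesgue points on $E$ as well, we get $\av{\rho(w)}{x}\le2^d\eta\lambda$ for almost all $x$.

Let $w_0$ be the metric projection of $w$ onto $\Co$, and let $X(x)=\lambda X_0+\av{w_0}{x}\in\Co$. Since $|\cof\nabla T_z-I|\lesssim\eta$, inequality~\eqref{Pointed} gives
\[
|u(x)-X(x)|\lesssim\eta\av{|w_0|}{x}+\av{\rho(w)}{x}\lesssim\eta\big(\av{|w_0|}{x}+\lambda\big)\lesssim\eta|X(x)|.
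\]
So, $u\in\Co'$ almost everywhere if $\eta$ is small enough. We fix such an $\eta$; it depends neither on $w$ nor on $\lambda$.

If a ball $B$ meets $E$, then $T_z(4B)\subset5B$, and therefore $\av{|u|}{4B}\lesssim\lambda+\av{|w|}{5B}$. Applying~\eqref{RH} to $u$, we conclude that for any ball $B$,
\begin{equation}\label{Good}
\int_{B\cap E}|w|^q\lesssim\big(\lambda+\av{|w|}{5B}\big)^q|B|.
\end{equation}

\paragraph{Level sets.}
The set $\Omega=\{Mw>\lambda\}$ is open and has finite measure. Apply Vitali's lemma to the balls with centers $x\in\Omega$ and radii $\dist(x,\R^d\setminus\Omega)$. We obtain a covering of $\Omega$ by balls $B^j$ such that $\sum|B^j|\le5^d|\Omega|$ and each $B^j$ meets the complement of $\Omega$. Thus $\av{|w|}{5B^j}\le\lambda$, and~\eqref{Good} gives $\int_{\Omega\cap E}|w|^q\lesssim\lambda^q|\Omega|$. Hence, for any $\Lambda>1$,
\[
|\{|w|>\Lambda\lambda\}|\le C\Lambda^{-q}|\{Mw>\lambda\}|+|\{M(\rho(w))>\eta^{d+1}\lambda\}|.
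\]
We integrate this against $\lambda^{p-1}d\lambda$ and use the maximal theorem:
\[
\|w\|_{L_p}^p\le C\Lambda^{p-q}\|w\|_{L_p}^p+C\Lambda^p\|\rho(w)\|_{L_p}^p.
\]
For large $\Lambda$, this is the rigidity of $\Co$. Theorem~\ref{DivTh} is proved.\qed

\section{Measures and open question}\label{s7}
The setting of~\cite{DGPR} is as follows. Let $2\le m\le d$, and let $\mathcal K\subset W\otimes\R^d$ be a compact convex set of matrices of rank at least $m$. Let $\mu$ be a finite non-negative measure, let $\sigma=X\mu$ with $X\in\mathcal K$, and assume that $\Div\sigma$ is a finite measure. Let $\Theta$ be the density of $\mu$ with respect to $\mathcal H^m$ on a set of $\sigma$-finite $\mathcal H^m$ measure. The question is whether $\Theta$ obeys a bound in $L_{m/(m-1),\infty}(\mathcal H^m)$.

\begin{Cor}\label{Density}
Suppose the restrictions of the matrices from $\mathcal K$ to some $m$-dimensional subspace of $\R^d$ are non-zero and span a cone that satisfies assertion \textup{(b)} of Theorem~\textup{\ref{DivTh}} in dimension $m$. Then
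\[
\|\Theta\|_{L_{m/(m-1)}(\mathcal H^m)}\lesssim\|\Div\sigma\|.
\]
\end{Cor}
\begin{proof}
Let $\pi$ be the orthogonal projection onto the subspace. Restrict the values of $\sigma$ to the subspace and push the resulting measure forward by $\pi$. We get a measure with values in the cone whose divergence is $\pi_*\Div\sigma$. Apply~\eqref{Main} to its mollifications and use~\eqref{Pointed}. It follows that $\pi_*\mu$ has a density $h$ with $\|h\|_{L_{m/(m-1)}}\lesssim\|\Div\sigma\|$.

For any compact set $S$, we have $\int_S\Theta\,d\mathcal H^m\le\int_{\pi S}h$ and $|\pi S|\le\mathcal H^m(S)$. So, the decreasing rearrangements satisfy $\int_0^t\Theta^*\le\int_0^th^*$ for all $t>0$. The Hardy--Littlewood--P\'olya principle finishes the proof.
\end{proof}

For $m=d$, Theorem~\ref{DivTh} shows that this condition is also necessary for the strong type bound to hold in a neighborhood of $\mathcal K$. For $m<d$, we have proved only its sufficiency. We have not characterized the weak type bound, nor the cones that might satisfy~\eqref{Exact} while none of their enlargements does.

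\begin{Que}
Let $m<d$. Can the validity of the endpoint bound for $\Theta$ be decided by considering divergence free measures only?
\end{Que}

\end{document}
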